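# Girth of a Planar Digraph with Real Edge Weights via Euler's Formula

Claude

*Autonomous unpublished manuscript*

## Abstract

Wulff-Nilsen proved that $O(n\log^3 n)$ time and $O(n)$ space suffice to compute the girth of a planar digraph with $n$ vertices and real edge weights. We give a simpler proof. Once the standard shortest path reweighting has made the weights non-negative, a greedy loop on a spanning tree finds a shortest cycle in $O(n\log n)$ time. The loop uses no separators and no recursion, and its correctness follows from one application of Euler's formula. The whole algorithm is deterministic and takes $O(n\log^2 n)$ time and $O(n)$ space.

## 1 Introduction

The *girth* of a weighted digraph is the least weight of a directed cycle. For planar digraphs with non-negative weights, Weimann and Yuster [18] obtained the time bound $O(n^{3/2})$ and asked for a better one. Wulff-Nilsen [19] achieved $O(n\log^3 n)$ time and $O(n)$ space for arbitrary real weights. His algorithm recurses on cycle separators. In each call it builds a table of distances with Klein's multiple-source shortest path algorithm [11], and searches the table with the Bellman–Ford and Dijkstra variants of Fakcharoenphol and Rao [7].

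For non-negative weights, the time was later reduced to $O(n\log n\log\log n)$ by Liang and Lu [13] and to $O(n\log\log n)$ by Mozes, Nikolaev, Nussbaum and Weimann [14]. Both papers also point out easier $O(n\log^2 n)$ time algorithms. Combined with reweighting, these are the simplest earlier route to Wulff-Nilsen's theorem that we know of. Following Chalermsook, Fakcharoenphol and Nanongkai [4], they recurse on shortest path separators and uncross a shortest cycle with the separator. Each recursive call then runs a planar maximum flow algorithm [2], or cuts the graph open along a path and runs either Klein's algorithm or a second recursion due to Reif [17].

We show that the separators, the recursion, the uncrossing and these subroutines can all be replaced by one loop. We expand each vertex into a small clockwise ring and maintain a spanning tree of zero-weight edges. The tree singles out a set of *active* edges, and Euler's formula shows that every counterclockwise cycle contains one. We lower the weights of all active edges together until one reaches zero, swap it into the tree, and repeat until a cycle closes. That cycle has contained exactly one active edge throughout, so no counterclockwise cycle is shorter. Ties may be broken arbitrarily.

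The loop is a parametric shortest path computation in the style of Karp and Orlin [9]. The technique of finding the swaps in a dynamic dual spanning tree comes from [2, 3, 6, 11]. The closest algorithm is Erickson's [6] for maximum flow, which lowers weights along one path of the dual tree and finds a shortest cycle separating two given faces. Our lower bound on cycle weights is in the spirit of Edmonds' packing of arborescences [5], and our count uses the pairing of edges with vertices and faces from Temperley's bijection (see [10]). Expanding vertices into rings is a standard way to reduce degrees. Our contribution is the choice of active edges in the expanded graph. It treats all counterclockwise cycles at once, and it makes the bound on the number of swaps, usually the delicate point in such algorithms, immediate.

Besides textbook material we use two results. One is a general-purpose dynamic tree [1], needed only for speed. The other is a planar shortest path algorithm for real weights [12], needed only to detect negative cycles and remove negative weights. That algorithm does use separators internally. However, any proof of the theorem must detect negative cycles, and [19] also cites an algorithm for this. For non-negative weights, the setting of Weimann and Yuster's question, we do not use it.

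Section 2 fixes notation and states the two results. Section 3 proves the theorem, Section 4 recovers the cycle itself, and Section 5 closes with some remarks.

## 2 Definitions and Notation

Let $G=(V,E)$ be a planar digraph with $n$ vertices and weights $w:E\to\mathbb R$. Weights can be added, subtracted and compared in constant time. Loops and parallel edges can be dealt with in an initial scan, so we assume there are none, and $|E|=O(n)$. Oppositely directed edges are allowed. *Cycles* are directed and simple. The girth is $-\infty$ if some cycle has negative weight, $\infty$ if there is no cycle, and the least weight of a cycle otherwise.

For $d:V\to\mathbb R$, the *reduced weight* of an edge $(u,v)$ is $w(u,v)+d(u)-d(v)$. Passing to reduced weights preserves the weight of every cycle. If $d$ gives the distances from a source, the reduced weights are non-negative and vanish on a shortest path tree [8].

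In a plane drawing, every edge has its own curve. A cycle is *counterclockwise* if its inside lies to its left. The dual $e^*$ of an edge $e$ is directed from the face on the right of $e$ to the face on its left. We use the classical fact that, ignoring directions, an edge set $T$ of a connected plane graph is a spanning tree if and only if $T^*=\{e^*:e\notin T\}$ is a spanning tree of the dual. An *out-tree* is a rooted spanning tree whose edges all point away from the root.

The two cited results are the following.

**(A) Shortest paths** (Klein, Mozes and Weimann [12]). In an $n$-vertex planar digraph with real weights and no negative cycle, the distances from a given vertex can be computed deterministically in $O(n\log^2 n)$ time and $O(n)$ space.

**(B) Top trees** (Alstrup, Holm, de Lichtenberg and Thorup [1, Section 2]). Consider an $N$-vertex forest under three updates: *link* two trees by an edge, *cut* an edge, and *expose* a vertex, making it the only exposed vertex of its tree. A vertex of a subtree is a *boundary vertex* if it is exposed or incident to an edge outside the subtree. A *cluster* is a subtree with at least one edge and at most two boundary vertices. Each tree is represented by a binary hierarchy of clusters, with the single edges at the bottom and the whole tree at the top. Every cluster other than a single edge is the union of its two children, which share exactly one vertex.

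These hierarchies can be maintained deterministically in $O(N)$ space, with $O(\log N)$ time per update or connectivity query. An update first removes $O(\log N)$ clusters from the top down, including all whose edges or boundary it would change. It then creates $O(\log N)$ clusters from the bottom up.

## 3 Computing the Girth

Every cycle lies in one strongly connected component. We treat the components separately, so assume that $G$ is strongly connected and $n\ge2$.

If some weight is negative, run (A) from any vertex, aborting if it exceeds its time or space bound. Check that it returns real numbers $d(v)$ under which all reduced weights are non-negative. If $G$ has no negative cycle, the check succeeds. If $G$ has one, no numbers can pass the check. So on failure we report $-\infty$, and on success we adopt the reduced weights. From now on $w\ge0$.

Embed $G$ in the plane, which takes linear time. Place a new vertex $r$ in the outer face, with a zero-weight edge from $r$ to a vertex of that face. Draw a small circle around each vertex of $G$ and erase its interior. The points where edges meet the circle become vertices. The arcs between them become zero-weight edges, directed **clockwise**. We call the circles *rings*, their edges *ring edges*, and all other edges *main edges*.

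The resulting plane digraph $H$ has size $O(n)$. The vertex $r$ reaches every vertex and lies outside every cycle. Every other vertex has one entering ring edge, one leaving ring edge, and one main edge. The main edge is attached on the left of the ring, because the ring is clockwise.

It suffices to find the least weight of a counterclockwise cycle of $H$. Such a cycle is not a ring, so its main edges form a non-empty closed walk in $G$, whose weight is at least the girth. Conversely, a counterclockwise cycle of $G$ yields a cycle of $H$ of the same weight, by following each ring from the entering edge to the leaving edge. The two curves agree outside the small discs, so the new cycle is also counterclockwise. Every cycle of $G$ is counterclockwise in the chosen embedding or in its mirror image. We therefore construct $H$ for both embeddings, and the smaller of the two answers is the girth.

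We now define the active edges. Let $T$ be any out-tree of $H$ rooted at $r$, and root $T^*$ at the outer face $f_\infty$. An edge $e\notin T$ is *descending* if $e^*$ points away from $f_\infty$ in $T^*$. A descending main edge is *active*. The proof rests on the following fact.

> $(*)$ Every counterclockwise cycle $D$ of $H$ contains at least one active edge. If all ring edges of $D$ are in $T$, it contains exactly one.

To prove it, let $a$ be the number of descending edges of $D$, and let $b$ be the number of ring edges of $D$ that are not in $T$. At most $b$ descending edges of $D$ are ring edges, so both parts of $(*)$ follow from the identity

$$a=b+1. \tag{1}$$

We first check that $b$ is also the number of tree edges that lie inside $D$ and have their head on $D$. The head $v$ of such an edge is a vertex that $D$ and $T$ enter by different edges. At any such vertex, one of these two edges is a ring edge, the other is the main edge, and $D$ leaves along the ring. If $D$ enters by the ring edge, the main edge is on the left of $D$, hence inside. If $D$ enters by the main edge, the entering ring edge is on the right of $D$, hence outside. So the tree edge entering a vertex of $D$ lies inside $D$ exactly when $D$ enters that vertex by a ring edge not in $T$.

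Next, let each tree edge be *owned* by its head, and let each non-tree edge be owned by whichever of its two faces is farther from $f_\infty$ in $T^*$. Every vertex except $r$ and every face except $f_\infty$ owns exactly one edge. An edge is descending exactly when it is owned by the face on its left.

Suppose that $n_0$ vertices, $m_0$ edges and $f_0$ faces lie inside $D$, not counting the vertices and edges of $D$ itself. These vertices and faces own $n_0+f_0$ edges, all inside or on $D$. On $D$, they own precisely the $a$ descending edges. Inside $D$, they own every edge except the $b$ tree edges with their head on $D$. Thus

$$n_0+f_0=a+m_0-b.$$

Euler's formula, applied to the connected plane graph formed by $D$ and everything inside it, gives $n_0-m_0+f_0=1$. This proves (1), and with it $(*)$.

We can now state the algorithm. Compute a shortest path tree $T$ of $H$ from $r$ by Dijkstra's algorithm, and pass to the reduced weights. Set $\lambda=0$ and repeat the following round.

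1. If no edge is active, return $\infty$.
2. Let $e=(u,v)$ be an active edge of least weight $\delta$. Subtract $\delta$ from the weight of every active edge, and add $\delta$ to $\lambda$.
3. If $u$ is a descendant of $v$ in $T$, return $\lambda$.
4. Otherwise, put $e$ into $T$ in place of the ring edge entering $v$.

In step 4 the ring edge is indeed in $T$, since it is the only edge other than $e$ that enters $v$. The swap yields an out-tree because $u$ is not a descendant of $v$. All weights stay non-negative, and all tree edges have weight zero. Only main edges enter $T$ and only ring edges leave it, so there are $O(n)$ rounds.

To see that the answer is correct, note first that if step 1 returns, then by $(*)$ there is no counterclockwise cycle. Suppose instead that step 3 returns. By $(*)$, every counterclockwise cycle loses weight at least $\delta$ in each round. Its final weight is non-negative, so its original weight is at least $\lambda$.

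Let $C$ be the cycle formed by the last edge $e$ and the tree path from $v$ to $u$. The only edge of $T^*$ that crosses $C$ is $e^*$, and it points away from $f_\infty$. Hence the face on the left of $e$ is inside $C$, and $C$ is counterclockwise. The ring edges of $C$ are in the final tree. Since ring edges never enter the tree, they were in every earlier tree too. By $(*)$, the cycle $C$ therefore lost exactly $\delta$ in each round. Its final weight is zero, so its original weight is exactly $\lambda$. Thus $C$ is a shortest counterclockwise cycle of $H$.

It remains to carry out a round in $O(\log n)$ time. We store $T^*$ as in (B), building it with $O(n)$ links. The *key* of $e^*$ is the current weight of $e$ if $e$ is a main edge, and $\infty$ if it is a ring edge.

Classify the edges of a cluster by the set of its boundary vertices from which they point away. This gives at most four classes. Suppose that a cluster $K$ has children $K_1$ and $K_2$ with common vertex $z$, which is a boundary vertex of both. A boundary vertex $x$ of $K$ is either a boundary vertex of $K_i$ or lies outside $K_i$. In the second case, an edge of $K_i$ points away from $x$ exactly when it points away from $z$. So each class of a child lies within one class of $K$, which can be identified in constant time.

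This allows the usual lazy updates. For each non-empty class we store its least key, an edge attaining it, and an amount still to be subtracted in the children. When a cluster is removed, we pass these amounts down. When a cluster is created, we compute its minima from its children. A single-edge cluster writes or reads the key of its edge instead. All of this takes constant time per cluster and keeps the values in the top cluster exact.

For steps 1 and 2, expose $f_\infty$. The class $\{f_\infty\}$ of the top cluster then consists of the duals of the descending edges. No edge is active if this class is empty or has least key $\infty$. Otherwise we read off $e$ and $\delta$ and subtract $\delta$ from the class.

For steps 3 and 4, let $t$ be the ring edge entering $v$. The vertex $u$ is a descendant of $v$ exactly when $T-t+e$ is not a spanning tree, that is, when $T^*-e^*+t^*$ is not one. So we cut $e^*$ and ask whether the ends of $t^*$ are still connected. If they are, we stop, and otherwise we link them by $t^*$. We arrive at Wulff-Nilsen's theorem, with a logarithmic factor to spare.

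**Theorem 1.** *There is a deterministic algorithm that, given a planar digraph with $n$ vertices and real edge weights, returns its girth in $O(n\log^2 n)$ time and $O(n)$ space. If no weight is negative, the time is $O(n\log n)$.*

*Proof.* Correctness was shown above. On a component with $k$ vertices, (A) takes $O(k\log^2 k)$ time and is skipped if no weight is negative. For each of the two embeddings, Dijkstra's algorithm and the $O(k)$ top tree operations take $O(k\log k)$ time. Everything else takes linear time, and every step uses linear space. Summing over the components gives the bounds. □

## 4 Finding a Shortest Cycle

The algorithm has already found the cycle $C$, and we only need to read it off. For each vertex of $H$ other than $r$, we record the tree edge entering it, at constant cost per round. When step 3 returns, following these edges back from $u$ to $v$ lists $C$ in linear time.

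Take $C$ from the component and embedding that gave the smallest answer. Its main edges form a closed walk in $G$ whose weight is the girth. Follow this walk until a vertex first repeats, and output the part between the two visits. This is a cycle of $G$. It weighs no more than the walk, because the weights of $G$ were made non-negative. Since reweighting preserves the weights of cycles, it is a shortest cycle of the input.

**Theorem 2.** *If the girth is finite, the algorithm of Theorem 1 can also return a shortest cycle, with the same bounds on time and space.*

## 5 Concluding Remarks

We have reduced the girth of a planar digraph to one shortest path computation with real weights and $O(n\log n)$ further work, justified by the identity (1). The gain is in the proof, since faster algorithms for non-negative weights are known [14].

Any improvement of (A) carries over. The algorithm of Mozes and Wulff-Nilsen [15] gives $O(n\log^2 n/\log\log n)$ time in linear space. The reweighting in a recent preprint of Najar and Zabokritskiy [16] would give $O(n\log n)$ time, with $O(n\log n)$ space. We do not know whether the reweighting itself can be done by a loop as simple as ours.
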